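# Approximating the $k$-Route Cut Problem for Every $k$

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the $k$-route cut problem, one is given an undirected edge-weighted graph with $r$ source-sink pairs, and must delete edges of minimum total weight so that no pair remains $k$-connected. For general weights and $k>3$, polylogarithmic approximations were known only with a single source, or when the threshold $k$ may be violated by a factor of $2$ or more.

We give a polynomial-time $O(k\log^2 r\,(\log\log r)^2)$-approximation for the edge-connectivity version, for all $k$ and all weights. If the threshold may be violated by a factor $1+\delta$, the factor $k$ is replaced by $1/\delta$. The proof also gives an approximate max-flow min-cut theorem for multicommodity $k$-route flows, whose dependence on $k$ is optimal. For unit weights we obtain ratio $O(k\log r\log\log r)$, and for the vertex-connectivity version ratio $O(k^3\log^3 r\,(\log\log r)^2)$.

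The main tool is a rounding procedure that chooses each cut by solving a zero-sum game between the pairs. With this choice, contracting a side of the cut does not harm the fractional solution of any pair in expectation.

## 1 Introduction

The minimum multicut problem asks for a cheapest set of edges that disconnects $r$ given pairs of vertices. Garg, Vazirani and Yannakakis [GVY96], building on Leighton and Rao [LR99], proved that its optimum is within a factor $O(\log r)$ of the maximum multicommodity flow, and that this is tight. This paper concerns the fault-tolerant analogue of their theorem.

An instance of the *$k$-route cut* problem consists of a graph $G=(V,E)$ with weights $w_e\ge0$, pairs $(s_1,t_1),\dots,(s_r,t_r)$, and an integer $k$. In the edge-connectivity version, EC-kRC, a set $F\subseteq E$ is a $k$-route cut if no pair is joined by $k$ edge-disjoint paths in $G\setminus F$. In the vertex-connectivity version, VC-kRC, the paths are internally vertex-disjoint. We denote the minimum weight of a $k$-route cut by $\mathsf{OPT}$, and call an instance *uniform* if all weights are $1$. An $(\alpha,\beta)$-bi-criteria approximation returns a $K$-route cut with $K\le\alpha k$ and weight at most $\beta\cdot\mathsf{OPT}$.

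The matching notion of flow is due to Kishimoto [Kis96]. An elementary $k$-route flow is a set of $k$ edge-disjoint paths joining one of the pairs. Let $\mathsf{FLOW}$ be the largest total value of a fractional packing of elementary flows that loads each edge $e$ by at most $w_e$. Clearly $\mathsf{FLOW}\le\mathsf{OPT}$ for EC-kRC.

Polylogarithmic approximations for EC-kRC were found for $k=2$ by Chekuri and Khanna [CK08] and Barman and Chawla [BC10], and for $k=3$ by Kolman and Scheideler [KS11]. Chuzhoy, Makarychev, Vijayaraghavan and Zhou [CMVZ12] gave the first results for arbitrary $k$: a true approximation for uniform instances, and bi-criteria approximations for general weights. Guruganesh, Sanità and Swamy [GSS15] improved the bounds for $k=2$ and for uniform instances. To our knowledge, no polylogarithmic approximation or flow-cut bound was known for general weights, even for $k=4$. We prove both for every fixed $k$. Table 1 compares the bounds, where
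$$\rho=\log^2 r\,(\log\log r)^2 .$$

| | Previous results | Current paper |
|---|---|---|
| $k=2$ | $O(\log r\log\log r)$ [GSS15] | not improved |
| $k=3$ | $O(\log^3 r)$ [KS11] | $O(\rho)$ |
| any $k$, uniform | $O(k\log^{1.5}r)$ [CMVZ12]; $(1+\delta,O(\delta^{-2}\log r\log\log r))$ [GSS15] | $O(k\log r\log\log r)$; $(1+\delta,O(\delta^{-1}\log r\log\log r))$ |
| any $k$, general | $(2,O(\log^{2.5}r\log\log r))$ in time $n^{O(k)}$; $(O(\log r),O(\log^3r))$ [CMVZ12] | $O(k\rho)$; $(1+\delta,O(\rho/\delta))$ |

Table 1: Approximation guarantees for EC-kRC on $n$-vertex graphs. All algorithms run in polynomial time unless noted.

Less was known about VC-kRC. For general $k$, the algorithm of [CMVZ12] runs in time $n^{O(k)}$ and gives a $(2,O(dk\log^{2.5}r\log\log r))$-bi-criteria approximation, where $d$ is the largest number of pairs sharing a terminal. We obtain a true approximation in polynomial time, with no dependence on $d$. A polynomial dependence on $k$ is unavoidable here: [CMVZ12] proved $k^{\epsilon}$-hardness, and Laekhanukit [Lae14] raised it to $k^{1/6-\epsilon}$ assuming $\mathsf{NP}\ne\mathsf{ZPP}$.

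**Other Related Work.** When all pairs share a source, Kolman and Scheideler [KS12] gave a $2^{O(k)}\log^2r$-approximation for EC-kRC and a corresponding flow-cut theorem. Their bound is slightly better than ours for constant $k$, while ours is linear in $k$. Even with one pair, a good approximation for EC-kRC would give one for Densest Subgraph [GSS15].

### Our results and techniques

The first two theorems concern EC-kRC. The second is our main result.

**Theorem 1.1** *Uniform EC-kRC has an efficient $O(k\log r\log\log r)$-approximation algorithm, and an efficient $(1+\delta,O(\delta^{-1}\log r\log\log r))$-bi-criteria approximation algorithm for every $\delta\in(0,1]$.*

**Theorem 1.2** *EC-kRC with arbitrary weights has an efficient $O(k\rho)$-approximation algorithm, and an efficient $(1+\delta,O(\rho/\delta))$-bi-criteria approximation algorithm for every $\delta\in(0,1]$.*

Theorem 1.1 is a small refinement of the region growing of [GSS15], which follows Seymour [Sey95] and Even et al. [ENRS00]. With unit weights one can afford to delete a whole cut and treat its sides separately.

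With general weights, up to $k-1$ edges of a cut may be too expensive to delete, so the sides stay joined. The natural remedy is to contract one side, as Gomory and Hu [GH61] do. However, contraction creates new connections, and these can ruin the fractional solutions of the other pairs.

Our starting point is that this damage is antisymmetric. Given cuts $a$ and $b$ for two pairs, whatever $b$ loses when we use $a$, the cut $a$ would gain if we used $b$. By the minimax theorem, some distribution over cuts therefore harms no pair in expectation. An expectation bound is too weak on its own, because a loss may be offset by a very rare gain. We run several independent trials and let each pair keep its best outcome, which gives an exponential tail bound.

The procedure works in hypergraphs. Combining it with the terminal sampling of Chuzhoy and Khanna [CK09] gives the next theorem.

**Theorem 1.3** *VC-kRC has an efficient $O(k^3\rho\log r)$-approximation algorithm.*

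Finally, we relate cuts to flows.

**Theorem 1.4** *Every instance of EC-kRC satisfies $\mathsf{OPT}=O(k\rho)\cdot\mathsf{FLOW}$. For all $k$ and $r$, there is an instance with $\mathsf{OPT}=\Omega(k\log r)\cdot\mathsf{FLOW}$.*

The ideal upper bound would be $O(k\log r)$. We neither prove nor refute it: a factor $\log r\,(\log\log r)^2$ remains between the two bounds in Theorem 1.4.

**Organization.** Section 2 introduces the relaxation and three basic lemmas. Sections 3, 4, 5 and 6 prove Theorems 1.1, 1.2, 1.3 and 1.4, respectively.

## 2 Preliminaries

An algorithm is *efficient* if it runs in expected polynomial time. All stated guarantees hold with certainty. We write $\log$ for $\log_2$ and $z^+$ for $\max\{z,0\}$. We assume $r\ge4$, duplicating pairs if necessary, and $k\le|E|$.

Our algorithms compute $K$-route cuts for an integer $k\le K\le 2k$, and we put $\sigma=K-k+1$. For $K=k$ we have $K/\sigma=k$. For $K=\lfloor(1+\delta)k\rfloor$ we have $K/\sigma\le2/\delta$. Both parts of Theorem 1.1 or 1.2 thus follow from one bound proportional to $K/\sigma$.

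With Section 5 in mind, we work in a hypergraph $H=(V,\mathcal E)$. A subset $E\subseteq\mathcal E$ consists of weighted two-vertex edges, and only these may be deleted. For EC-kRC, $H=G$. For $S\subseteq V$, let $\partial S$ be the set of hyperedges that meet both $S$ and $V\setminus S$. We say that they *cross* $S$.

**The Linear Program.** Given lengths $x:E\to\mathbb R_{\ge0}$, put $x_h=0$ for $h\in\mathcal E\setminus E$. For $\pi:V\to\mathbb R$, define
$$\pi[h]=\max_{v\in h}\pi(v)-\min_{v\in h}\pi(v),\qquad \mathrm{ex}_x(\pi)=\sum_{h\in\mathcal E}(\pi[h]-x_h)^+ .$$
We use the relaxation of [BC10], written in terms of potentials $\pi_i:V\to[0,1]$:
$$\min\ w\cdot x\quad\text{subject to}\quad \pi_i(s_i)=1,\quad \pi_i(t_i)=0,\quad \mathrm{ex}_x(\pi_i)\le k-1\quad\text{for all } i. \tag{LP}$$
With auxiliary variables, this is a linear program of polynomial size. Its value is at most $\mathsf{OPT}$: let $x$ indicate an optimal solution $E^*$, and let $\pi_i$ indicate the source side of a minimum $s_i$–$t_i$ cut in $G\setminus E^*$.

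**Candidates.** Let $F$ be the set of edges deleted so far. Consider a set $S$ with $s_i\in S$ and $t_i\notin S$, together with a set $D\subseteq E\cap\partial S$ proposed for deletion. The *kept* hyperedges of $a=(S,D)$ are those of $\partial S\setminus(F\cup D)$. The *slack* of $a$ is
$$u(a)=K-|\partial S\setminus(F\cup D)| .$$
If $u(a)\ge1$, we call $a$ a *candidate* for pair $i$. To *execute* $a$ is to add $D$ to $F$. After that, every pair separated by $S$ has connectivity below $K$. Enlarging $F$ never decreases slack.

A *family* is a multiset of candidates for one pair. Its slack is the sum of their slacks, and its *price* is the sum of the weights $w(D)$. It is a *chain* if its sets $S$ are nested. Given $\ell:E\to\mathbb Z_{\ge0}$, the family is *$\ell$-bounded* if each edge $e$ belongs to at most $\ell_e$ of its sets $D$. Its price is then at most
$$W=\sum_{e\in E}w_e\ell_e .$$

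**Lemma 2.1** *Let $q\ge|\mathcal E|$ be a positive integer, and set $N=8Kq$, $M=4\sigma q$ and $\ell_e=\lfloor Nx_e\rfloor$. Then $W/M\le(2K/\sigma)\,w\cdot x$. If some $\pi:V\to\mathbb R$ satisfies*
$$K(\pi(s_i)-\pi(t_i))-\mathrm{ex}_x(\pi)\ge\sigma, \tag{1}$$
*then pair $i$ has an $\ell$-bounded family of slack at least $KM$, with $F=\emptyset$. For a solution of (LP), each $\pi_i$ satisfies (1), and the family can be computed efficiently.*

**Proof:** The first claim follows from $W\le N\,w\cdot x$. Shift $\pi$ so that $\pi(t_i)=0$, and take the sets $\{v:N\pi(v)\ge j\}$ for $j=1,\dots,\lfloor N\pi(s_i)\rfloor$. A hyperedge $h$ crosses at most $N\pi[h]+1$ of them. Put each $e\in E$ into $D$ for $\ell_e$ of the sets it crosses, or for all of them if it crosses fewer.

Each $h$ is now kept at most $N(\pi[h]-x_h)^++2$ times. By (1), the total slack is at least $N\sigma-K-2q\ge N\sigma/2=KM$. Discarding members of non-positive slack does not decrease this total. For a solution of (LP), the left side of (1) is at least $K-(k-1)$, and there are only $N$ sets. □

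**Sorting a Family.** Standard uncrossing turns any family into a chain.

**Lemma 2.2** *A family can be efficiently replaced by a chain with no more candidates and no less slack, in which no edge belongs to more sets $D$ than before.*

**Proof:** Let $c(v)$ count the sets of the family that contain $v$. Take the sets $\{v:c(v)\ge j\}$, for $j$ from $1$ to the size of the family. A hyperedge $h$ crosses exactly $c[h]$ new sets, and it crossed at least $c[h]$ old ones. If $e$ belonged to $d_e$ of the old sets $D$, put it into $D$ for $\min\{d_e,c[e]\}$ of the new sets it crosses. No hyperedge is kept more often than before. Finally, discard members of non-positive slack. □

**The Best of Several Trials.**

**Lemma 2.3** *Let $Y_1,\dots,Y_T$ be independent random variables in $[0,B]$, each with mean at least $y$. If $\Lambda>0$ and $T\ge1+\Lambda B$, then*
$$\mathbf E\big[e^{-\Lambda\max_jY_j}\big]\le e^{-\Lambda y}.$$

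**Proof:** The function $\psi(z)=\exp(\Lambda z^{1/T})$ is increasing. Its second derivative has the sign of $\Lambda z^{1/T}-(T-1)$, so it is concave on $[0,B^T]$. Let $Z_j=B-Y_j$. Since $\min_jZ_j\le(\prod_jZ_j)^{1/T}$, Jensen's inequality and independence give
$$\mathbf E\big[e^{\Lambda\min_jZ_j}\big]\le\mathbf E\Big[\psi\Big(\prod_jZ_j\Big)\Big]\le\psi\Big(\prod_j\mathbf E Z_j\Big)\le e^{\Lambda(B-y)} .$$
Dividing by $e^{\Lambda B}$ proves the lemma. □

## 3 Uniform EC-kRC

In this section we prove Theorem 1.1. The argument follows [GSS15], except that we weight each threshold by its slack when averaging.

Fix an optimal solution of (LP), of value $z$. If $z=0$, every pair already has a threshold cut with at most $k-1$ edges, so assume $z>0$. Let $\nu=z/r$ and $\beta=2\ln\log(4r)$. For $Q\subseteq V$, define
$$\mathrm{vol}(Q)=\sum_{e\subseteq Q}x_e+\nu\cdot|\{i:s_i,t_i\in Q\}| .$$
Let $\varphi(y)=y\ln(2y/\nu)$ for $y\ge\nu/2$, and $\varphi(y)=0$ otherwise. The algorithm appears in Figure 1.

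> **Input:** A uniform instance and an optimal solution of (LP).
> **Output:** A $K$-route cut.
>
> 1. Start with the partition $\{V\}$.
> 2. While some pair is $K$-edge connected in $G[Q]$ for a part $Q$, split $Q$ into $S$ and $Q\setminus S$, where $S$ is given by Theorem 3.1.
> 3. Return all edges between different parts.

Figure 1: The algorithm for uniform EC-kRC.

**Theorem 3.1** *If pair $i$ is $K$-edge connected in $G[Q]$, then for some $\theta\in(0,1)$ the set $S=\{v\in Q:\pi_i(v)\le\theta\}$ satisfies*
$$|E(S,Q\setminus S)|\le\frac{\beta K}{\sigma}\Big(\varphi(\mathrm{vol}(Q))-\varphi(\mathrm{vol}(S))-\varphi(\mathrm{vol}(Q\setminus S))\Big).$$

**Proof:** An edge $e$ of $G[Q]$ is cut when $\theta$ lies in an interval of length $\pi_i[e]$. Call an initial segment of this interval, of length $\min\{x_e,\pi_i[e]\}$, *paid*. Let $d(\theta)$ count the cut edges that are paid at $\theta$, and let $f(\theta)$ count the other cut edges. Then $d+f\ge K$ and $\int_0^1(K-f)\ge\sigma$.

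Let $y_0=\mathrm{vol}(Q)$. Let $y_1(\theta)$ be $\mathrm{vol}(S)+\nu/2$ plus the paid length of the cut edges below $\theta$. Let $y_2(\theta)$ be $\mathrm{vol}(Q\setminus S)+\nu/2$ plus their paid length above $\theta$. Since $S$ separates pair $i$, we have $y_1+y_2\le y_0$.

The function $y_1$ is non-decreasing and $y_2$ is non-increasing, with derivatives $d$ and $-d$ away from finitely many points. Writing $y=\min\{y_1,y_2\}$ and using $y_0\le2r\nu$, we get
$$\int_0^1\frac{d(\theta)}{y\ln(y_0/y)}\,d\theta\le2\int_{\nu/2}^{y_0/2}\frac{dt}{t\ln(y_0/t)}\le\beta .$$
Comparing this with $\int_0^1(K-f)\ge\sigma$, we find a $\theta$ with $f<K$ and $d\le(\beta/\sigma)(K-f)\,y\ln(y_0/y)$. As $d\ge K-f$, the size of this cut is
$$d+f\le\frac{dK}{K-f}\le\frac{\beta K}{\sigma}\,y\ln(y_0/y).$$
Finally, $y\ln(y_0/y)\le\varphi(y_0)-\varphi(y_1)-\varphi(y_2)$, and $\varphi$ is non-decreasing. □

The set $S$ is found by examining at most $|Q|$ threshold sets. The output is a $K$-route cut by the stopping rule. The bounds of Theorem 3.1 telescope, so its size is at most $(\beta K/\sigma)\varphi(2z)=O((K/\sigma)\log r\log\log r)\cdot z$. This proves Theorem 1.1.

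## 4 Non-uniform EC-kRC

In this section we prove the following rounding theorem. Together with Lemma 2.1, it gives a $K$-route cut of weight $O(\rho K/\sigma)\cdot\mathsf{OPT}$, and hence Theorem 1.2.

**Theorem 4.1** *Let $M$ be a positive integer. Suppose that each of at most $r$ pairs in $H$ is given an $\ell$-bounded family of slack at least $KM$, with $F=\emptyset$. Then one can efficiently find $F\subseteq E$ with $w(F)=O(\rho)\cdot W/M$, such that every pair is separated by a set $S$ with $|\partial S\setminus F|<K$.*

If $W=0$, we execute any one candidate per pair, so assume $W>0$. The plan is to halve the price of every family about $\log r$ times while preserving a constant fraction of its slack. Each remaining pair can then afford its own cheapest candidate.

The algorithm declares a pair *finished* only after executing a candidate that separates it. Finished pairs need no further attention.

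### 4.1 Uncrossing two candidates

Let $a=(S_a,D_a)$ and $b=(S_b,D_b)$ be candidates for pairs $i$ and $j$. We describe how $b$ is updated when $a$ is executed, and define its *gain* $\gamma(a,b)$.

If $S_a$ separates pair $j$, put $\gamma(a,b)=+\infty$.

Otherwise, let $A$ be the side of $S_a$ that avoids $s_j$ and $t_j$. It contains exactly one terminal of pair $i$. Obtain $b^a$ from $b$ as follows:

- move all of $A$ to the side of $S_b$ that contains this terminal;
- remove from $D_b$ every edge that meets $A$.

Let $\gamma(a,b)$ be the slack of $b^a$ with respect to $F\cup D_a$, minus the slack of $b$ with respect to $F$.

The new cut still separates pair $j$, and the edges left in $D_b$ still cross it. The map $b\mapsto b^a$ amounts to contracting $A$ into a terminal, so it takes nested sets to nested sets.

**Lemma 4.2** *If both gains are finite, then $\gamma(a,b)+\gamma(b,a)\ge0$.*

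**Proof:** Let $A$ be as above, and let $B$ be the side of $S_b$ that avoids pair $i$. Both terminals of pair $i$ lie outside $B$, so one side of $b^a$ is $B\setminus A$. Symmetrically, one side of $a^b$ is $A\setminus B$.

Consider a hyperedge $h$ kept by $b^a$. It meets $B\setminus A$ and is not in $F\cup D_a$.

- If $h$ meets $A$, then it crosses $A$, so it is kept by $a$.
- If $h$ avoids $A$, then it crosses $B$. It is not in $D_b$, since otherwise it would have stayed there. So it is kept by $b$.

The symmetric statements hold for hyperedges kept by $a^b$. If $h$ is kept by both $b^a$ and $a^b$, it meets both $A$ and $B$, so it is kept by both $a$ and $b$. Thus every hyperedge is kept by $b^a$ and $a^b$ at most as many times as by $a$ and $b$. □

We will also need to limit how large a gain is counted. Given $U>0$ and candidates $a,b$ of slack less than $U$, define
$$\hat\gamma(a,b)=\min\big\{2U,\ (u(b)+\gamma(a,b))^+\big\}-u(b).$$

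**Claim 4.3** $\hat\gamma(a,b)+\hat\gamma(b,a)\ge0$.

**Proof:** Both terms exceed $-U$. If one of the two minima equals $2U$, the corresponding term exceeds $U$. Otherwise both gains are finite and each term is at least the corresponding gain, so Lemma 4.2 applies. □

### 4.2 A single trial

A trial has positive parameters $m,U,P,\epsilon$, and we put $\tau=\epsilon P$. It receives an $\ell$-bounded chain $\mathcal C_j$ for each unfinished pair $j$. Each chain has price at most $P$ and at most $m$ candidates, all of slack less than $U$.

Order a chain $b_1,\dots,b_c$ by increasing sets. Its *core* consists of the candidates $b_t$ for which both $b_1,\dots,b_t$ and $b_t,\dots,b_c$ have price greater than $\tau$. The other candidates form a prefix and a suffix, of total price at most $2\tau$.

A pair is *active* if it is unfinished and its core has more than $m/4$ candidates. For active pairs $i,j$, let
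$$\Gamma_{ij}=\sum_{a\in\mathcal C_i}\sum_{b\in\mathcal C_j}\hat\gamma(a,b).$$
By Claim 4.3, $\Gamma$ is entrywise at least the skew-symmetric matrix $(\Gamma-\Gamma^{\mathsf T})/2$. A zero-sum game with a skew-symmetric matrix has value $0$, by the minimax theorem. Hence there is a probability vector $p$ on the active pairs with
$$\sum_ip_i\Gamma_{ij}\ge0\quad\text{for every active } j. \tag{2}$$
It can be found by linear programming. The trial is shown in Figure 2.

> **Input:** The current set $F$, the chains $\mathcal C_j$, and $m,U,P,\epsilon$.
> **Output:** An enlarged set $F$, and families $\mathcal C_j,\mathcal Z_j$ for each pair left unfinished.
>
> Start with every $\mathcal Z_j$ empty. While there is an active pair:
>
> 1. Compute $p$ satisfying (2).
> 2. Draw one candidate $a$, where each member of $\mathcal C_i$ has probability $p_i/Z$, and $Z=\sum_ip_i|\mathcal C_i|$. Execute $a$.
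> 3. For each active pair $j$: if $S_a$ separates it, declare it finished. Otherwise replace each $b\in\mathcal C_j$ by $b^a$, discard the members of non-positive slack, and move those of slack at least $U$ to $\mathcal Z_j$.

Figure 2: One trial.

Each iteration finishes the pair that owns $a$, so there are at most $r$ iterations. The chain of an inactive pair is never changed, so that pair stays inactive. At the end, the core of every unfinished pair has at most $m/4$ candidates.

**Lemma 4.4** *Let $y_j$ be the initial slack of $\mathcal C_j$. The trial determines a score $Y_j\in[0,2Um]$ with $\mathbf E Y_j\ge y_j$. If pair $j$ is left unfinished, the final slack of $\mathcal C_j\cup\mathcal Z_j$ is at least $Y_j$.*

**Proof:** Give each input candidate a credit, initially equal to its slack. In each iteration, add $\hat\gamma(a,b)$ to the credit of every $b$ in the chain of an active pair. Let $Y_j$ be the final total credit of all input candidates of pair $j$.

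While a candidate is in the chain of an active pair, its credit equals its slack. Thus all credits stay in $[0,2U]$. For an unfinished pair, a discarded candidate has credit $0$, and every other candidate has slack at least its credit.

In one iteration, the expected change in the total credit of an active pair $j$ is $\sum_ip_i\Gamma_{ij}/Z$, which is non-negative by (2). Inactive pairs see no change. □

**Lemma 4.5** *The expected weight added to $F$ by a trial is at most $8W/(\epsilon m)$.*

**Proof:** Condition on the state at the start of an iteration. The expected value of $w(D_a)$ is at most $P/Z$. The probability that $a$ lies in the core of its chain is at least $m/(4Z)$. So the expected total weight is at most $4P/m$ times the expected number of executed core candidates. It remains to show that this number is always at most $2W/\tau$.

Let $\mu(v)=\sum_{e\in E:\,v\in e}w_e\ell_e$, so that $\mu(V)=2W$. Let $\mathcal Q$ be the common refinement of the cuts executed so far in this trial. For an active pair $i$, one part $Q\in\mathcal Q$ contains its terminals and both ends of every edge in the sets $D$ of $\mathcal C_i$. This holds initially, and the update $b\mapsto b^a$ preserves it.

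Suppose that $a=b_t$ is in the core of $\mathcal C_i$. Every edge proposed by $b_1,\dots,b_t$ has an end in $S_a$, because their sets are contained in $S_a$. Since the chain is $\ell$-bounded, $\mu(Q\cap S_a)$ is at least the price of this prefix, which exceeds $\tau$. In the same way, the suffix gives $\mu(Q\setminus S_a)>\tau$.

Now consider $\sum_{Q\in\mathcal Q}(\mu(Q)-\tau)^+$. This quantity starts at no more than $2W$ and never increases under refinement. It drops by at least $\tau$ whenever a core candidate is executed. □

### 4.3 The rounding algorithm

A trial leaves the non-core candidates with a small total price, but the core may still be expensive. We therefore repeat the process on the core, which has fewer candidates, until what remains is small enough to discard.

Set
$$L=\lceil\log r\rceil,\qquad J=\lceil\log L\rceil,\qquad\lambda=\lceil4\ln(4r(1+2L))\rceil,\qquad\Lambda=\frac{\lambda}{KM}.$$
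Let $g_0\ge0$ be the least integer such that every input family has at most $2^{g_0}M$ candidates. For $-J\le g\le g_0$, let $m_g=2^gM$ and
$$(U_g,\epsilon_g)=\begin{cases}\Big(\dfrac{2K}{2^{\lfloor g/2\rfloor}},\ \dfrac1{16(g+1)^2}\Big)&\text{if } g\ge0,\\[2ex]\Big(2K,\ \dfrac1{8J}\Big)&\text{if } g<0,\end{cases}\qquad T_g=1+\lceil2\Lambda U_gm_g\rceil .$$
Note that $\sum_g2\epsilon_g\le\pi^2/48+1/4<1/2$.

The algorithm is shown in Figure 3. We call an iteration of the outer loop a *phase*, and an iteration of the inner loop a *stage*. During a phase, the family of pair $j$ is split into a *window* $\mathcal W_j$, still to be processed, and a *reserve* $\mathcal R_j$. All steps apply only to unfinished pairs.

> **Input:** The families of Theorem 4.1.
> **Output:** A set $F\subseteq E$, initially empty.
>
> For $P=W,W/2,\dots,W/2^{L-1}$:
>
> 1. Let $\mathcal W_j$ be the whole family of pair $j$, and let $\mathcal R_j=\emptyset$.
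> 2. For $g=g_0,g_0-1,\dots,-J$:
>    - (a) Sort $\mathcal W_j$ by Lemma 2.2. Set aside its candidates of slack at least $U_g$, and let $\mathcal C_j$ be the remaining chain.
>    - (b) Run $T_g$ independent trials with parameters $m_g,U_g,P,\epsilon_g$, all from the current state. Add all their deleted edges to $F$. A pair finished in any trial is finished.
>    - (c) Each unfinished pair $j$ takes $\mathcal C_j$ and $\mathcal Z_j$ from the trial in which its score is highest. Add to $\mathcal Z_j$ the candidates set aside in (a).
>    - (d) If $|\mathcal Z_j|>m_g/4$, keep only $m_g/4$ of its members.
>    - (e) Move the non-core candidates of $\mathcal C_j$ to $\mathcal R_j$. The new window is the core together with $\mathcal Z_j$.
> 3. Discard $\mathcal W_j$. The family of pair $j$ is now $\mathcal R_j$.
>
> Finally, execute the cheapest candidate of every unfinished pair that has one.

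Figure 3: The rounding algorithm.

Slack never exceeds $K$, so $\mathcal Z_j$ can be non-empty only if $U_g\le K$, that is, if $g\ge2$. In that case $m_g/4$ is an integer, so step (d) is well defined.

No step increases the size of a family, or the number of its sets $D$ that contain a given edge. Hence families stay $\ell$-bounded and their prices never increase.

Stage $g$ turns a window of size at most $m_g$ into one of size at most $m_g/2$. It adds price at most $2\epsilon_gP$ to the reserve. So a phase that starts with prices at most $P$ ends with prices at most $P/2$. By induction, every trial receives a valid input, and after the last phase all prices are at most $W/r$.

The next lemma shows that the families keep enough slack.

**Lemma 4.6** *With probability at least $3/4$, every pair that is unfinished after the last phase has a family of slack at least $KM/4$.*

**Proof:** Fix a pair $j$. Let $\Phi=0$ if it is finished. Otherwise let $\Phi=e^{-\Lambda u}$, where $u$ is the total slack of its current family. Initially $\Phi\le e^{-\lambda}$. We follow $\Phi$ through the steps of a phase.

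Sorting does not increase $\Phi$. Let $y_j$ be the slack of $\mathcal C_j$ after step (a), and let $Y^*$ be the highest score of pair $j$ in step (b). By Lemma 4.4, steps (b) and (c) either finish the pair or change $u$ by at least $Y^*-y_j$. The scores are independent and $T_g\ge1+\Lambda\cdot2U_gm_g$. So by Lemma 2.3, these steps do not increase $\Phi$ in expectation.

If step (d) removes anything, then $g\ge2$, and the members that it keeps have total slack at least $U_gm_g/4\ge2^{g/2-1}KM$. Thus this step increases $\Phi$ by at most $\exp(-\lambda2^{g/2-1})$. Since $2^{g/2-1}\ge1+(g-2)/3$ for $g\ge2$, these increases sum to at most $2e^{-\lambda}$ in one phase.

Step (e) does not change $\Phi$. Step 3 discards at most $m_{-J}/2\le M/(2L)$ candidates, each of slack at most $K$. It therefore multiplies $\Phi$ by at most $e^{\lambda/(2L)}$.

After all $L$ phases,
$$\mathbf E\,\Phi\le e^{\lambda/2}(1+2L)e^{-\lambda}.$$
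If pair $j$ is unfinished with slack below $KM/4$, then $\Phi>e^{-\lambda/4}$. By Markov's inequality, this has probability at most $(1+2L)e^{-\lambda/4}\le1/(4r)$. A union bound over the pairs completes the proof. □

**Proof of Theorem 4.1:** Suppose that the event of Lemma 4.6 occurs. Then each unfinished pair has at least $M/4$ candidates, of total price at most $W/r$. The final step therefore handles all these pairs, at total weight at most $4W/M$.

By Lemma 4.5, the expected weight added in stage $g$ is at most
$$T_g\cdot\frac{8W}{\epsilon_gm_g}\le\frac{16W}{M}\cdot\frac{2^{-g}+\lambda U_g/K}{\epsilon_g}.$$
We sum the last fraction over the stages of one phase. The stages with $g\ge0$ contribute
$$\sum_{g\ge0}16(g+1)^2\big(2^{-g}+2\lambda\,2^{-\lfloor g/2\rfloor}\big)=O(\lambda).$$
Those with $g<0$ contribute at most $8J(2^{J+1}+2J\lambda)$, which is $O(J^2\lambda)$ because $2^J\le2L$. The expected weight over all phases is thus $O(LJ^2\lambda)\cdot W/M=O(\rho)\cdot W/M$.

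By Markov's inequality and Lemma 4.6, with probability at least $1/2$ a run handles every pair and has weight $O(\rho)\cdot W/M$. Both conditions can be checked, and we repeat until they hold. Each run takes polynomial time, since $T_g=O(\lambda2^{g_0})$ and $2^{g_0}$ is at most twice the largest family size. □

## 5 Vertex Connectivity

In this section we prove Theorem 1.3, so $K=k$ and $\sigma=1$. By Menger's theorem, a pair has vertex connectivity below $k$ exactly when all its paths can be met by at most $k-1$ elements, each an edge or a vertex other than its two terminals.

For $R\subseteq V$, build a hypergraph $H_R$ from $G$ as follows. Replace every non-isolated vertex $v\notin R$ by one copy for each incident edge, and attach each edge to its own copy. Join the copies of $v$ by an undeletable hyperedge $h_v$.

Let $s_i,t_i\in R$. If a cut of $H_R$ separates them and has $|\partial S\setminus F|<k$, then the corresponding edges and vertices meet all $s_i$–$t_i$ paths in $G\setminus F$. For $H_i=H_{\{s_i,t_i\}}$ the converse also holds: remove the hyperedges of a separator and take the component of $s_i$.

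So (LP), with each $\pi_i$ defined on $H_i$ and a common vector $x$, is a relaxation of VC-kRC. Apply Lemma 2.1 with $q=|V|+|E|$. It gives each pair an $\ell$-bounded family in $H_i$ of slack at least $kM$, where $4$ divides $M$ and $W/M\le2k\cdot\mathsf{OPT}$.

To bring many pairs into one hypergraph, we sample terminals as in [CK09]. Let $R$ contain each vertex independently with probability $1/(2k)$. A candidate for pair $i$ *survives* if it is crossed by no $h_v$ with $v\in R\setminus\{s_i,t_i\}$. Pair $i$ is *good* for $R$ if $s_i,t_i\in R$ and its surviving candidates have slack at least $kM/4$. For a good pair, the surviving candidates form an $\ell$-bounded family in $H_R$ with the same slacks.

**Claim 5.1** *Each pair is good with probability at least $1/(12k^2)$.*

**Proof:** A candidate is crossed by at most $k-1$ undeletable hyperedges, so it survives with probability at least $1/2$. By Markov's inequality, at least a quarter of the slack survives with probability at least $1/3$. This event is independent of the event $s_i,t_i\in R$, which has probability $1/(4k^2)$. □

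Draw $\lceil12k^2\ln(2r)\rceil$ independent sets $R$. With probability at least $1/2$, every pair is good for one of them; otherwise, draw again. For each $R$, apply Theorem 4.1 to its good pairs in $H_R$, with $M/4$ in place of $M$. The union of the outputs is a feasible solution of weight $O(k^2\log r)\cdot O(k\rho)\cdot\mathsf{OPT}$. This proves Theorem 1.3.

## 6 Multi-route Flows and Cuts

In this section we prove Theorem 1.4. By linear programming duality, $\mathsf{FLOW}$ is the minimum of $w\cdot x$ over all lengths $x\ge0$ under which every elementary $k$-route flow has total length at least $1$.

**Upper bound.** Fix an optimal $x$, and drop the pairs that are not $k$-edge connected. For a remaining pair $i$, consider the minimum-cost $s_i$–$t_i$ flow of value $k$, with unit capacities and costs $x$. It has an integral optimum, so its cost is at least $1$. By minimum-cost flow duality, this cost equals
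$$\max_{\pi:V\to\mathbb R}\Big(k(\pi(s_i)-\pi(t_i))-\mathrm{ex}_x(\pi)\Big).$$
Thus (1) holds with $K=k$ and $\sigma=1$. Lemma 2.1 and Theorem 4.1 give a $k$-route cut of weight $O(k\rho)\,w\cdot x=O(k\rho)\cdot\mathsf{FLOW}$.

**Lower bound.** By [GVY96], there is a multicut instance with $r$ pairs that has a fractional multicut $x$ of weight $z>0$, while every multicut has weight $\Omega(\log r)\,z$. Replace each edge $e$ by $2k$ parallel copies, each of weight $w_e$ and length $x_e/k$.

Every path joining a pair now has length at least $1/k$. So every elementary $k$-route flow has length at least $1$, and $\mathsf{FLOW}\le2z$.

Now take any $k$-route cut. No pair is connected by original edges that each retain at least $k$ copies. The edges that lose more than $k$ copies therefore form a multicut, and $\mathsf{OPT}=\Omega(k\log r)\,z$. This completes the proof of Theorem 1.4.
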